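\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\isomor}{\xrightarrow{\sim}}

\begin{document}

\title[Categorical Torelli for cubic threefolds]{An elementary proof of the categorical Torelli theorem for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

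\begin{abstract}
Bernardara, Macr\`i, Mehrotra and Stellari showed that a smooth cubic threefold is determined by its Kuznetsov component, regarded only as a triangulated category. We deduce this by linear algebra from the description of the component by matrix factorizations. The proof uses no stability conditions, moduli spaces, Hodge theory or enhancements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bondal and Orlov \cite{BO} reconstruct a Fano variety from its derived category by using the Serre functor to single out certain objects and then studying the morphisms between them. One may ask whether a suitable piece of the derived category is already enough. For a smooth cubic threefold $Y\subset\PP^4$, the natural piece is the \emph{Kuznetsov component} $\cT_Y:=\langle\ko_Y,\ko_Y(1)\rangle^\perp$, the first term of the semi-orthogonal decomposition
\[
\Db(Y)=\langle\cT_Y,\ko_Y,\ko_Y(1)\rangle.
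\]
The purpose of this paper is to give a short proof of the following theorem of Bernardara, Macr\`i, Mehrotra and Stellari \cite[Thm.\ 1.1]{BMMS}, which settled a conjecture of Kuznetsov \cite{Kuz}.

\begin{thm}\label{thm:main}
Let $Y$ and $Y'$ be smooth cubic threefolds. There is an equivalence of triangulated categories $\cT_{Y'}\cong\cT_Y$ if and only if $Y'\cong Y$.
\end{thm}

One direction is immediate. The line bundle $\ko_Y(1)$ is the only square root of $\omega_Y^{-1}$, so an isomorphism of cubics preserves it and identifies the two components.

For the converse, we use Orlov's theorem to view $\cT_Y$ as the category of graded matrix factorizations of the equation of $Y\subset\PP(V)$. This category has an autoequivalence $\tau$ such that $\tau^3$ is the shift and $\tau^5$ is the Serre functor, so every equivalence commutes with $\tau$. It also has a distinguished object $K$, the stabilized residue field, and $\Hom(K,\tau K)\cong V$. We prove two statements.
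\begin{itemize}
\item[(a)] Up to powers of $\tau$, the object $K$ is the only one with endomorphism algebra $\CC$ on which all natural transformations $\id\to\tau^2$ vanish.
\item[(b)] A vector $v\in\Hom(K,\tau K)$ lies on the cone over $Y$ if and only if there is an object $E\neq0$ such that $v\circ\phi=0$ for all $m\in\ZZ$ and all $\phi:\tau^mE\to K$.
\end{itemize}
Together they describe $Y$, with its embedding in $\PP^4$, in terms of $\cT_Y$ alone.

Apart from formal properties of Serre functors, we quote only Orlov's equivalence and the formula for the Serre functor of matrix factorizations (Theorem \ref{thm:input}). These are general facts about a single hypersurface. They hold equally for cubic fourfolds, where the analogue of Theorem \ref{thm:main} is false \cite{Per}.

\medskip

The earlier proofs of Theorem \ref{thm:main} known to us go through Bridgeland stability. In \cite{BMMS}, and later in \cite{PY}, the Fano surface of lines is recovered as a moduli space of stable objects, and one concludes with the Torelli theorem of Clemens and Griffiths \cite{CG}. In \cite{BBF} and \cite{FLZ} the cubic is found inside another moduli space. If the equivalence is assumed to be of Fourier--Mukai type, there is a shorter argument due to Lin and Zhang \cite{LZ1}, in the line of Huybrechts--Rennemo \cite{HR} and Pirozhkov \cite{Pir}. It recovers the Jacobian ring from the computation of Hochschild cohomology in \cite{BFK} and then applies Donagi's form of the Mather--Yau theorem \cite{Don}. The recent extensions \cite{LRZ,Lin,LZ2,LZ3} also work with enhanced equivalences, and replacing an abstract equivalence by an enhanced one is a separate problem (cf.\ \cite[Rmk.\ 1.7]{LZ2}).

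Several of our ingredients come from this literature. Linear forms are treated as natural transformations from the identity to the degree shift, which is our $\tau^2$, in \cite{HR,Pir,LZ1}. Passing to matrix factorizations and expressing the degree shift through the Serre functor is also the starting point of \cite{LZ1}. Feyzbakhsh, Liu and Zhang \cite{FLZ} had the idea of showing that all equivalences preserve one particular object; they prove this for the gluing object by means of stability conditions. The object $K$ is studied by Dyckerhoff \cite{Dyc}, who shows that the $A_\infty$-structure on its endomorphisms records the equation. Statement (b), which is close in spirit to rank varieties over exterior algebras \cite{AAH}, is a substitute for this that needs no enhancement. To our knowledge, the new points are (a) and (b). They let us avoid computing the space of natural transformations $\id\to\tau^2$, since we only need the values of such transformations on one object.

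\medskip

Section \ref{sec:prelim} sets up matrix factorizations and computes the morphisms to $K$. Statement (a) is proved in Section \ref{sec:char}, and statement (b) and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:higher} records what the argument gives for cubics of other dimensions.

\bigskip

\noindent{\bf Notation.} As in \cite{BMMS}, we work over $\CC$. Categories and functors are $\CC$-linear, and equivalences of triangulated categories are exact. We write $\PP(V)$ for the space of lines in a vector space $V$, and $\iota_v$ for contraction with $v\in V$. If $f$ is a polynomial on $V$, then $\nabla f(v)\in V^\vee$ is its differential at $v$.

\section{Preliminaries}\label{sec:prelim}

In this section we describe $\cT_Y$ by matrices of polynomials and introduce the objects used in the proof. The material is standard. Until Section \ref{sec:higher}, $V$ has dimension $5$ and $f\in\Sym^3V^\vee$ defines a smooth cubic $Y\subset\PP(V)$.

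\subsection{Orlov's theorem on matrix factorizations}\label{subsec:orlov}

Let $M$ and $N$ be finite-dimensional $\ZZ$-graded vector spaces. We decompose a polynomial map $\phi:V\to\Hom_\CC(M,N)$ as
\[
\phi=\phi_0+\phi_1+\phi_2+\cdots,
\]
where $\phi_0$ is constant, $\phi_1$ is linear, and so on. We say that $\phi$ is a \emph{map of weight $m$} from $M$ to $N$ if $\phi_k(v)$ sends $M^i$ to $N^{i+m-2k}$, for all $i$, $k$ and $v$. In other words, if $A:=\Sym\, V^\vee$ is graded with $V^\vee$ in degree $2$, then $\phi$ is an $A$-linear map $A\otimes M\to A\otimes N$ of degree $m$.

\begin{definition}
A \emph{factorization} $E=(\ov E,d)$ consists of a finite-dimensional graded vector space $\ov E$ and a map $d$ of weight $3$ from $\ov E$ to itself such that $d(v)^2=f(v)\,\id$ for all $v\in V$. It is \emph{minimal} if $d_0=0$.
\end{definition}

For two factorizations $E$ and $F$, the maps of all weights from $\ov E$ to $\ov F$ form a complex, whose differential raises the weight by $3$:
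\[
\delta\phi:=d\phi-(-1)^m\phi d\qquad\text{for $\phi$ of weight $m$.}
\]
The category $\MF(f)$ has factorizations as objects, and $\Hom(E,F)$ is the cohomology of this complex in weight $0$.

Let $\tau$ be the automorphism of $\MF(f)$ which shifts the grading by $(\ov{\tau E})^i:=\ov E^{\,i+1}$, replaces $d$ by $-d$, and leaves the maps representing morphisms unchanged. Then $\Hom(E,\tau^mF)$ is the cohomology of the same complex in weight $m$. For example, multiplication by a linear form $x\in V^\vee$ is closed of weight $2$ and commutes with all maps, so it defines a natural transformation $x:\id\to\tau^2$.

The category $\MF(f)$ is the usual triangulated category of graded matrix factorizations, with all degrees doubled. To return to the usual notation $P_1\to P_0\to P_1(3)$, take $(A\otimes\ov E)^{2j}$ and $(A\otimes\ov E)^{2j-3}$ as the pieces of degree $j$ of $P_0$ and $P_1$, respectively. The degree shift $(1)$ and the triangulated shift $[1]$ then become
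\begin{equation}\label{eq:shifts}
(1)=\tau^2,\qquad [1]=\tau^3.
\end{equation}

\begin{thm}\label{thm:input}
{\rm (i) (Orlov, \cite[Thm.\ 3.11]{Orl})} There is an equivalence of triangulated categories $\cT_Y\cong\MF(f)$.

{\rm (ii) (Auslander--Reiten duality, \cite{AR}; see \cite[Thm.\ 1.2]{FK})} The category $\MF(f)$ has Serre functor $S=(-5)[5]=\tau^5$. That is, there are isomorphisms $\Hom(F,\tau^5E)\cong\Hom(E,F)^\vee$, functorial in $E$ and $F$.
\end{thm}

Orlov states (i) for the left orthogonal of $\langle\ko_Y(-1),\ko_Y\rangle$, which is $\cT_Y\otimes\ko_Y(1)$ by Serre duality on $Y$.

\subsection{Basic properties}\label{subsec:basic}

We will compute with minimal factorizations. This is allowed by the following lemma, which goes back to \cite{Eis}.

\begin{lem}\label{lem:minimal}
Every object of $\MF(f)$ is isomorphic to a minimal one.
\end{lem}

\begin{proof}
If $d_0\neq0$, choose homogeneous elements $e\in\ov E$ and $\lambda\in\ov E^\vee$ with $\lambda(d_0e)=1$, and extend $\lambda$ by $A$-linearity. For degree reasons, $\lambda(e)=0$ and $\lambda(de)=1$. Hence
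\[
A\otimes\ov E=(Ae\oplus A\,de)\oplus(\ker\lambda\cap\ker\lambda d).
\]
Both summands are graded free modules preserved by $d$. The first is zero in $\MF(f)$, as its identity is $\delta h$ with $h(de)=e$ and $h(e)=0$. We conclude by induction on $\dim\ov E$.
\end{proof}

For a minimal factorization $E$ and $v\in V$, set $D_v:=d_1(v)$. This is an endomorphism of $\ov E$ of degree $1$. The cubic terms of the equation $d^2=f\,\id$ give
\begin{equation}\label{eq:cubic}
D_v\,d_2(v)+d_2(v)\,D_v=f(v)\,\id.
\end{equation}
If $\phi$ is a closed map of weight $m$ between minimal factorizations, the linear terms of the equation $\delta\phi=0$ give
\begin{equation}\label{eq:commute}
D_v\,\phi_0=(-1)^m\phi_0\,D_v.
\end{equation}

\begin{ex}[Koszul factorizations]\label{ex:koszul}
Let $W\subseteq V^\vee$ be a subspace with basis $x_1,\ldots,x_r$, and suppose that $f=\sum x_iq_i$ for some quadratic forms $q_i$. Put $q(v):=\sum q_i(v)x_i\in W$. Grade the exterior algebra $\Lambda W$ by placing $\Lambda^bW$ in degree $-b$, and define
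\[
d(v):=\iota_v+q(v)\wedge(-).
\]
This is a minimal factorization with $D_v=\iota_v$. We denote by $\epsilon:\Lambda W\to\Lambda^0W=\CC$ the projection. We need two cases, and in each we fix a choice of the $q_i$.

(i) For $W=V^\vee$ we get an object $K$, which we call the \emph{residue field}.

(ii) Let $0\neq p\in V$ satisfy $f(p)=0$. Then $f$ lies in the ideal generated by $W=p^\perp$, and we get an object $K_p$. All the $x_i$ vanish at $p$, so $\iota_p=0$ on $\Lambda W$ and $q(p)=\nabla f(p)$. Thus the differential of $K_p$ satisfies
\begin{equation}\label{eq:dp}
d(p)=\nabla f(p)\wedge(-).
\end{equation}
\end{ex}

The next lemma is a graded version of a computation in \cite[Sect.\ 4]{Dyc}.

\begin{lem}\label{lem:toK}
For every minimal factorization $E$ and every $m\in\ZZ$, the formula $\ell(\phi):=\epsilon\,\phi_0$ defines an isomorphism
\[
\ell:\Hom(E,\tau^mK)\isomor(\ov E^{\,-m})^\vee.
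\]
\end{lem}

\begin{proof}
The complex of maps from $\ov E$ to $\ov K$ is
\[
C=\bigoplus_{a,b\geq0}\ov E^\vee\otimes\Sym^aV^\vee\otimes\Lambda^bV^\vee.
\]
Let $C_j$ be the sum of the terms with $a+b\geq j$. The part of $\delta$ coming from $\iota_v$ is the Koszul differential, which preserves $a+b$. The part coming from $q$ increases $a+b$, and so does the part coming from the differential of $E$, by minimality. Hence $C_j$ is a subcomplex, and $C_j/C_{j+1}$ is a sum of copies of the Koszul complex $\bigoplus_{a+b=j}\Sym^aV^\vee\otimes\Lambda^bV^\vee$, which is exact for $j\geq1$. In each weight $C$ is finite-dimensional, so the filtration is finite there and $C_1$ is exact. Therefore the projection $\phi\mapsto\epsilon\phi_0$ onto $C/C_1=\ov E^\vee$, which has zero differential, is a quasi-isomorphism.
\end{proof}

In particular, the objects $K_p$ are non-zero, and
\begin{equation}\label{eq:endK}
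\Hom(K,\tau^mK)\cong(\Lambda^mV^\vee)^\vee.
\end{equation}
Note also that $\ell(\phi\psi)=\ell(\phi)\,\psi_0$ for composable closed maps $\phi$ and $\psi$.

\section{A characterization of the residue field}\label{sec:char}

This section proves statement (a) of the introduction.

\begin{thm}\label{thm:char}
An object $E\in\MF(f)$ is isomorphic to $\tau^mK$ for some $m\in\ZZ$ if and only if $\Hom(E,E)=\CC$ and $\eta_E=0$ for every natural transformation $\eta:\id\to\tau^2$.
\end{thm}

Natural transformations are meant in the plain sense, with no compatibility with shifts required. In Section \ref{subsec:vanish} we show that they vanish on $K$ by testing them against the objects $K_p$. For the converse, in Section \ref{subsec:unique}, we only use those given by linear forms.

\subsection{Natural transformations vanish on the residue field}\label{subsec:vanish}

By \eqref{eq:endK}, a morphism $K\to\tau^2K$ is a skew form on $V^\vee$. Naturality imposes a condition on this form at every point of $Y$.

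\begin{prop}\label{prop:vanish}
For every natural transformation $\eta:\id\to\tau^2$, we have $\eta_K=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:toK}, it suffices to show that $\omega:=\ell(\eta_K):\Lambda^2V^\vee\to\CC$ is zero.

\medskip

\noindent{\bf Step 1.} Let $0\neq p\in V$ satisfy $f(p)=0$, and put $W:=p^\perp$. We claim that
\begin{equation}\label{eq:claim}
\omega(\nabla f(p)\wedge w)=0\qquad\text{for all }w\in W.
\end{equation}

By Lemma \ref{lem:toK}, there is a morphism $\pi:K_p\to K$ with $\epsilon\pi_0=\epsilon$. For $a\in\Lambda^2W$ and $u,v\in V$, equation \eqref{eq:commute} gives
\[
\epsilon\,\iota_u\iota_v\pi_0a=\epsilon\,\pi_0\iota_u\iota_va=\epsilon\,\iota_u\iota_va.
\]
Hence $\pi_0a=a$ in $\Lambda^2V^\vee$. Let $\psi$ be a closed map of weight $2$ representing $\eta_{K_p}$. Applying $\ell$ to the naturality relation $\eta_K\circ\pi=\tau^2(\pi)\circ\eta_{K_p}$, we get $\omega\pi_0=\epsilon\psi_0$. Moreover, $\psi_k(p)a$ has degree $-2k$, so $\epsilon$ kills it when $k>0$. Thus
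\[
\omega(a)=\epsilon\,\psi_0a=\epsilon\,\psi(p)a\qquad\text{for all }a\in\Lambda^2W.
\]
Now take $a=\nabla f(p)\wedge w$, which equals $d(p)w$ by \eqref{eq:dp}. Since $\psi$ commutes with $d$, and $\epsilon\, d(p)=0$ by \eqref{eq:dp}, we find
\[
\omega(a)=\epsilon\,\psi(p)\,d(p)w=\epsilon\,d(p)\,\psi(p)w=0.
\]

\medskip

\noindent{\bf Step 2.} Define a quadratic map $Q:V\to V$ by
\[
\langle w,Q(v)\rangle=\omega(\nabla f(v)\wedge w)\qquad\text{for all }w\in V^\vee.
\]
By \eqref{eq:claim}, the cubic map $v\mapsto v\wedge Q(v)$ vanishes wherever $f$ does. As $f$ is an irreducible cubic, $v\wedge Q(v)=f(v)\,c$ for a constant $c\in\Lambda^2V$. Wedging with $v$ shows that $v\wedge c=0$ for all $v$. Since $\dim V\geq3$, this forces $c=0$.

Now contract the identity $v\wedge Q(v)=0$ with $\nabla f(v)$. We have $\langle\nabla f(v),v\rangle=3f(v)$ by Euler's formula, and $\langle\nabla f(v),Q(v)\rangle=0$ by the definition of $Q$. So $3f(v)Q(v)=0$ for all $v$, and $Q=0$. Finally, the covectors $\nabla f(v)$ span $V^\vee$, because $Y$ is not a cone. Hence $\omega=0$.
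\end{proof}

\subsection{Objects killed by linear forms contain the residue field}\label{subsec:unique}

For the converse we use Serre duality to split off a copy of $K$.

\begin{prop}\label{prop:summand}
Let $E\in\MF(f)$ be a non-zero object such that $x:E\to\tau^2E$ is zero for all $x\in V^\vee$. Then $\tau^mK$ is a direct summand of $E$, for some $m\in\ZZ$.
\end{prop}

\begin{proof}
We may assume that $E$ is minimal. Choose dual bases $v_1,\ldots,v_5$ of $V$ and $x_1,\ldots,x_5$ of $V^\vee$. By hypothesis, $x_i\,\id=dh_i+h_id$ for some maps $h_i$ of weight $-1$. Put $c_i:=h_i(0)$. Taking linear terms and evaluating at $v_j$, we obtain
\[
D_{v_j}c_i+c_iD_{v_j}=\begin{cases}\id&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
\]
Set $B_0:=\id_{\ov E}$ and $B_r:=D_{v_r}\cdots D_{v_1}$. These relations give $c_rB_r-(-1)^rB_rc_r=B_{r-1}$. As $B_0\neq0$, it follows inductively that $B_5\neq0$.

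After applying a power of $\tau$ to $E$, we may assume that the image of $B_5$ has a non-zero piece in degree $0$. By Lemma \ref{lem:toK}, there is then a morphism $\phi:E\to K$ with $\ell(\phi)B_5\neq0$. The same lemma provides $s:K\to\tau^5K$ with $\ell(s)=\epsilon\,\iota_{v_5}\cdots\iota_{v_1}$. By \eqref{eq:commute},
\[
\ell(s\circ\phi)=\epsilon\,\iota_{v_5}\cdots\iota_{v_1}\phi_0=\epsilon\,\phi_0B_5\neq0.
\]
So the map $(-)\circ\phi:\Hom(K,\tau^5K)\to\Hom(E,\tau^5K)$ is non-zero. By Theorem \ref{thm:input} (ii), it is the transpose of
\[
\phi\circ(-):\Hom(K,E)\longrightarrow\Hom(K,K)=\CC.
\]
The latter map is therefore surjective, which means that $\phi$ has a right inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The object $\tau^mK$ has endomorphism algebra $\CC$ by \eqref{eq:endK}. Any $\eta$ vanishes on it, by Proposition \ref{prop:vanish} applied to $\tau^{-m}\eta\tau^m$. Conversely, suppose that $E$ satisfies the two conditions. Then Proposition \ref{prop:summand} applies, and $E$ is indecomposable. Hence $E\cong\tau^mK$ for some $m$.
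\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $Y\subset\PP(V)$ and $Y'\subset\PP(V')$ be smooth cubic threefolds with equations $f$ and $f'$, and let $K\in\MF(f)$ and $K'\in\MF(f')$ be the residue fields. Assume that $\cT_{Y'}\cong\cT_Y$. By Theorem \ref{thm:input} (i), there is an exact equivalence $U:\MF(f')\isomor\MF(f)$. We first adjust $U$ so that it matches the residue fields, and then show that it induces a projective isomorphism of the cubics.

\subsection{The residue field goes to the residue field}\label{subsec:match}

The functor $U$ commutes with $[1]$ and, like any linear equivalence, with Serre functors \cite[Lem.\ 1.30]{Huy}. By \eqref{eq:shifts} and Theorem \ref{thm:input} (ii), we have $\tau\cong S^{-1}[2]$ in both categories. Hence
\begin{equation}\label{eq:Utau}
U\circ\tau\cong\tau\circ U.
\end{equation}
From now on we only use that $U$ is a linear equivalence satisfying \eqref{eq:Utau}.

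Let $\eta:\id\to\tau^2$ be a natural transformation on $\MF(f)$. Since $U$ is fully faithful, the morphisms
\[
U(E)\xrightarrow{\ \eta_{U(E)}\ }\tau^2U(E)\cong U(\tau^2E),\qquad E\in\MF(f'),
\]
are of the form $U(\eta'_E)$ for a natural transformation $\eta':\id\to\tau^2$ on $\MF(f')$. As $\eta'_{K'}=0$, we get $\eta_{U(K')}=0$. Also, $U(K')$ has endomorphism algebra $\CC$. Theorem \ref{thm:char} now gives $U(K')\cong\tau^mK$ for some $m$. Replacing $U$ by $\tau^{-m}\circ U$, which still satisfies \eqref{eq:Utau}, we may assume that
\begin{equation}\label{eq:UK}
U(K')\cong K.
\end{equation}

\subsection{From the residue field to the cubic}\label{subsec:cubic}

For $v\in V$, let $\theta_v:K\to\tau K$ be the morphism with $\ell(\theta_v)=\epsilon\,\iota_v$. By Lemma \ref{lem:toK}, the map $v\mapsto\theta_v$ is a linear isomorphism $V\isomor\Hom(K,\tau K)$.

\begin{prop}\label{prop:cubic}
For $0\neq v\in V$, the following are equivalent:

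{\rm (i)} $f(v)=0$;

{\rm (ii)} there is a non-zero object $E\in\MF(f)$ such that $\theta_v\circ\phi=0$ for all $m\in\ZZ$ and all $\phi:\tau^mE\to K$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:minimal}, it is enough to consider minimal $E$ in (ii). For $\phi:\tau^mE\to K$, equation \eqref{eq:commute} gives
\[
\ell(\theta_v\circ\phi)=\epsilon\,\iota_v\phi_0=\pm\,\ell(\phi)D_v.
\]
As $m$ and $\phi$ vary, $\ell(\phi)$ runs through all homogeneous linear forms on $\ov E$, by Lemma \ref{lem:toK}. So (ii) says that $D_v=0$ on some non-zero minimal factorization. By \eqref{eq:cubic}, this implies $f(v)=0$. Conversely, if $f(v)=0$, then $K_v$ is such a factorization.
\end{proof}

By \eqref{eq:Utau} and \eqref{eq:UK}, the functor $U$ induces a linear isomorphism
\[
g:V'\cong\Hom(K',\tau K')\isomor\Hom(K,\tau K)\cong V.
\]
Since $U$ is an equivalence and $U(\tau^mE)\cong\tau^mU(E)$, condition (ii) of Proposition \ref{prop:cubic} holds for $v\in V'$ if and only if it holds for $g(v)$. Hence $f'(v)=0$ if and only if $f(g(v))=0$. The isomorphism $\PP(V')\isomor\PP(V)$ defined by $g$ thus maps $Y'$ onto $Y$, and Theorem \ref{thm:main} is proved. \qed

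\section{Further examples: cubics of other dimensions}\label{sec:higher}

Let now $V$ have any dimension $n\geq4$. For a smooth cubic $Y\subset\PP(V)$ with equation $f$, put $\cT_Y:=\langle\ko_Y,\ldots,\ko_Y(n-4)\rangle^\perp$. The results cited in Theorem \ref{thm:input} give an equivalence $\cT_Y\cong\MF(f)$, and the Serre functor is $S=(-n)[n]=\tau^n$. We transport the degree shift $(1)$ to $\cT_Y$ along this equivalence. For enhanced equivalences, the following statement is known from \cite{HR,Pir,LZ1}.

\begin{prop}\label{prop:higher}
Let $Y,Y'\subset\PP^{n-1}$ be smooth cubics, with $n\geq4$, and let $U:\cT_{Y'}\isomor\cT_Y$ be an exact equivalence. If $3$ divides $n$, assume in addition that the functors $U\circ(1)$ and $(1)\circ U$ are isomorphic. Then $Y$ and $Y'$ are projectively equivalent.
\end{prop}

\begin{proof}
If $3$ does not divide $n$, choose integers $a$ and $b$ with $an+3b=1$, so that $\tau\cong S^a[b]$. Otherwise, use $\tau=(-1)[1]$. In both cases \eqref{eq:Utau} holds. All the other arguments of Sections \ref{sec:prelim}--\ref{sec:proof} apply unchanged, once $5$ is replaced by $n$ in the proof of Proposition \ref{prop:summand}.
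\end{proof}

For cubic fourfolds the additional assumption cannot be dropped \cite{Per}.

\end{document}
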